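# A short proof of the adaptivity gap for stochastic probing with norms and subadditive objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Zhang proved that stochastic probing with a monotone norm has adaptivity gap $O(\log r\log n/\log\log n)$, where $n$ is the number of elements and $r$ bounds the number of probes. We give a self-contained proof in two short lemmas, with the explicit bound $2H_r\ln n/\ln\ln n$. The proof handles arbitrary distributions directly, with no truncation or rounding. It also applies to every monotone subadditive objective, where it improves the previous bound by a factor of $\log n$.

## 1. Introduction

### The problem

There are $n$ elements, each with an independent random value of known distribution. An *item* is a pair (element, value). Let $X_i$ be the random item of element $i$, let $\mu_i$ be its law, and write $X_S=\{X_i:i\in S\}$. Throughout, a set of items contains at most one item of each element.

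The objective $f$ is a measurable, nonnegative function on sets of items. It is *monotone subadditive* if $f(\emptyset)=0$ and

$$f(Z)\le f(Z\cup Z')\le f(Z)+f(Z').$$

A monotone norm gives such an objective: let $f(Z)$ be the norm of the vector that has the values in $Z$ and zeros elsewhere. So does a monotone subadditive set function of the active elements, when the values are Bernoulli.

We are given a prefix-closed family of feasible sequences of distinct elements, each of length at most $r$. An *adaptive strategy* probes elements along a feasible sequence and sees each item before making its next choice. It earns $f(X_P)$, where $P$ is the probed set. Let $\mathrm{Adap}$ be the optimal expected reward. Let $\mathrm{NA}$ be the maximum of $\mathbb E f(X_S)$ over fixed feasible sequences $S$. The *adaptivity gap* is $\mathrm{Adap}/\mathrm{NA}$.

### Previous results

Gupta, Nagarajan and Singla [GNS17] conjectured a polylogarithmic gap for subadditive objectives. Kesselheim, Molinaro and Singla [KMS24] made the same conjecture for monotone norms. Li, Liu and Zhang [LLZ25] proved both. Their main theorem is the bound

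$$O(\log r\,\log n/\log\log n)\qquad(2\le r\le n)$$

for monotone norms and arbitrary nonnegative values. For Bernoulli values, they also obtain $O(\log r\log^2 n/\log\log n)$ for subadditive objectives and $O(\log n/\log\log n)$ for binary-XOS objectives. The last bound matches a lower bound of [GNS17].

Rubinstein and Singla [RS26] later proved a lower bound of $\Omega((\log n/\log\log n)^2)$ for norms. Zhang [Zha26] found tight bounds for the related downward-closed prophet and secretary problems. To my knowledge, the original proof is the only previous proof of the main theorem of [LLZ25].

### What is new

Let $H_r=1+\frac12+\dots+\frac1r\le 1+\ln r$.

**Theorem.** *For every monotone subadditive objective, all independent distributions, and every $\lambda>0$,*

$$\mathrm{Adap}\le H_r\cdot\frac{e^\lambda+\ln n}{\lambda}\cdot\mathrm{NA}.$$

*In particular, for $n\ge3$, the choice $\lambda=\ln\ln n$ shows that the adaptivity gap is at most $2H_r\ln n/\ln\ln n$.*

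This contains the main theorem of [LLZ25] at full strength. It also improves their subadditive bound by a factor of $\log n$ and extends it beyond Bernoulli values. For binary-XOS objectives, the proof gives the sharp constant (Section 4). Their separate $O(1)$ bound for symmetric norms is not addressed here.

The main contribution is the proof, which occupies Sections 2 and 3 and relies on no cited result. Section 5 credits the ideas it borrows.

### Conventions

Delete every element that occurs in no feasible sequence, and call the remaining set $U$. Then $|U|\le n$.

It suffices to bound the reward of an arbitrary deterministic strategy, since we can condition on any internal randomness. Fix such a strategy. On input $X$, it probes $i_1,\dots,i_T$, where $T\le r$. Put $P_t=\{i_1,\dots,i_t\}$ and $P=P_T$.

Let $Y$ be an independent copy of $X$. The probing sequence always refers to the run on $X$. We have

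$$\mathbb E f(Y_P)\le\mathrm{NA}
\qquad\text{and}\qquad
\mathbb E f(\{Y_i\})\le \mathrm{NA}\quad(i\in U).\tag{1}$$

The first inequality holds because $P$ is feasible and independent of $Y$. The second follows from monotonicity.

## 2. Rank functions

Let $\mathcal I$ be a measurable, downward-closed family of sets of items, with $\emptyset\in\mathcal I$. Its *rank function* is

$$\rho(Z)=\max\{|I|: I\subseteq Z,\ I\in\mathcal I\}.$$

**Lemma 1.** *For every rank function $\rho$ and every $\lambda>0$,*

$$\lambda\,\mathbb E\rho(X_P)\le(e^\lambda-1+\ln n)\,\mathbb E\rho(Y_P)+\frac1n\sum_{i\in U}\mathbb E\rho(\{Y_i\}).$$

The idea is to declare some items useful at each probe, so that $\rho(X_P)$ equals the number of useful $X$-items and $\rho(Y_P)$ is at least the number of useful $Y$-items. Usefulness will depend on the future of the run, but only through one set $G$. Guessing this set costs $\ln n$ per element.

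**Proof.** For sets of items $Z$ and $C$ on disjoint sets of elements, define

$$\rho(Z\mid C)=\max\{|I|: I\subseteq Z,\ I\cup C\in\mathcal I\},$$

with $\max\emptyset=0$. Call an item $z$ of a further element *useful for $(Z,C)$* if $\rho(Z+z\mid C)>\rho(Z\mid C)$.

If $z$ is useful, then an optimal set $I$ for $\rho(Z+z\mid C)$ contains $z$. Moving $z$ from $I$ to $C$ gives the middle inequality in

$$\rho(Z\mid C)\ \ge\ \rho(Z\mid C+z)\ \ge\ \rho(Z+z\mid C)-1\ \ge\ \rho(Z\mid C).$$

The first inequality is downward closure, and the last is usefulness. Hence every useful $z$ satisfies

$$C+z\in\mathcal I,\qquad
\rho(Z\mid C+z)=\rho(Z\mid C),\qquad
\rho(Z+z\mid C)=\rho(Z\mid C)+1.\tag{2}$$

For $B\subseteq U$ and $1\le t\le T$, let $D_t(B)$ be the set of items of element $i_t$ that are useful for $(X_{P_{t-1}},\,Y_{B\setminus P_t})$. Define

$$N(B)=\sum_{t=1}^T\mathbf 1[X_{i_t}\in D_t(B)],
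\qquad
M(B)=\sum_{t=1}^T\mu_{i_t}(D_t(B)).$$

*Step 1: choose a set backwards.* The set $D_t(B)$ depends on $B$ only through $B\setminus P_t$. We can therefore define $G\subseteq P$ by deciding, for $t=T,T-1,\dots,1$, that

$$i_t\in G\iff Y_{i_t}\in D_t(G).$$

Put $C_t=Y_{G\setminus P_t}$, so that $C_T=\emptyset$ and $C_0=Y_G$. Either $C_{t-1}=C_t$, or $C_{t-1}$ is $C_t$ plus an item useful for $(X_{P_{t-1}},C_t)$. By (2), every $C_t$ lies in $\mathcal I$, and

$$\begin{aligned}
\mathbf 1[X_{i_t}\in D_t(G)]
&=\rho(X_{P_t}\mid C_t)-\rho(X_{P_{t-1}}\mid C_t)\\
&=\rho(X_{P_t}\mid C_t)-\rho(X_{P_{t-1}}\mid C_{t-1}).
\end{aligned}$$

The sum over $t$ telescopes to $\rho(X_P\mid\emptyset)-\rho(\emptyset\mid C_0)=\rho(X_P)$. Since also $Y_G\in\mathcal I$, we have

$$N(G)=\rho(X_P),\qquad |G|\le\rho(Y_P).\tag{3}$$

Now condition on $X$, which fixes the probing sequence. The set $D_t(G)$ is then a function of $Y_{i_{t+1}},\dots,Y_{i_T}$. Given these items, $Y_{i_t}$ still has law $\mu_{i_t}$, so $i_t$ joins $G$ with probability $\mu_{i_t}(D_t(G))$. Summing over $t$ and taking expectations gives

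$$\mathbb E M(G)=\mathbb E|G|.\tag{4}$$

*Step 2: analyze a fixed set forwards.* Condition instead on $Y$, and write $\mathbb E_X$ for the expectation over $X$. For a fixed set $B\subseteq U$, let

$$W(B)=\exp\big(\lambda N(B)-(e^\lambda-1)M(B)\big).$$

The first $t-1$ observations determine whether there is a $t$-th probe. If there is, they also determine $i_t$ and $D_t(B)$. Given these observations, $X_{i_t}$ has law $\mu_{i_t}$. Thus, with $p=\mu_{i_t}(D_t(B))$, the factor that probe $t$ contributes to $W(B)$ has conditional expectation

$$\big(1+(e^\lambda-1)p\big)\,e^{-(e^\lambda-1)p}\le1.$$

If there is no $t$-th probe, the factor is $1$. Taking conditional expectations for $t=r,\dots,1$ gives $\mathbb E_XW(B)\le1$.

*Step 3: sum over the possible sets.* Keep $Y$ fixed, and let $V=\{i\in U:\{Y_i\}\in\mathcal I\}$. This set does not depend on $X$, and it contains $G$ because $Y_G\in\mathcal I$. Bounding one term of a nonnegative sum by the whole sum,

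$$\mathbb E_X\big[n^{-|G|}W(G)\big]
\le\sum_{B\subseteq V}n^{-|B|}\,\mathbb E_XW(B)
\le\Big(1+\frac1n\Big)^{|V|}\le e^{|V|/n}.$$

Take logarithms, apply Jensen's inequality, and average over $Y$:

$$\lambda\,\mathbb EN(G)-(e^\lambda-1)\,\mathbb EM(G)-\ln n\cdot\mathbb E|G|\le\frac{\mathbb E|V|}{n}.$$

Substituting (3), (4) and $|V|=\sum_{i\in U}\rho(\{Y_i\})$ proves the lemma. $\square$

## 3. From rank functions to subadditive objectives

Let $f$ be monotone subadditive. For $\tau>0$, let $\rho_\tau$ be the rank function of the downward-closed family

$$\mathcal I_\tau=\{I:\ f(J)\ge\tau|J|\text{ for all }J\subseteq I\}.$$

Define $F(Z)=\int_0^\infty\rho_\tau(Z)\,d\tau$.

**Lemma 2.** *For every set of items $Z$, we have $f(Z)\le F(Z)\le H_{|Z|}\,f(Z)$.*

**Proof.** If $\rho_\tau(Z)\ge k$, then $f(Z)\ge\tau k$ by monotonicity. Hence

$$F(Z)=\sum_{k=1}^{|Z|}\int_0^\infty\mathbf 1[\rho_\tau(Z)\ge k]\,d\tau\le\sum_{k=1}^{|Z|}\frac{f(Z)}k.$$

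For the lower bound, use induction on $|Z|$. The case $Z=\emptyset$ is trivial. Otherwise, choose a nonempty $J\subseteq Z$ minimizing $\theta=f(J)/|J|$.

For $\tau\le\theta$ we have $Z\in\mathcal I_\tau$, so $\rho_\tau(Z)=\rho_\tau(Z\setminus J)+|J|$. For $\tau>\theta$ we still have $\rho_\tau(Z)\ge\rho_\tau(Z\setminus J)$. Integrating, and then using induction and subadditivity,

$$F(Z)\ge F(Z\setminus J)+\theta|J|\ge f(Z\setminus J)+f(J)\ge f(Z).\qquad\square$$

**Proof of the Theorem.** Apply Lemma 1 to $\rho_\tau$ and integrate over $\tau$. All terms are nonnegative, so integration and expectation commute:

$$\lambda\,\mathbb EF(X_P)\le(e^\lambda-1+\ln n)\,\mathbb EF(Y_P)+\frac1n\sum_{i\in U}\mathbb EF(\{Y_i\}).$$

By Lemma 2, the bound $|P|\le r$, and (1),

$$\lambda\,\mathbb Ef(X_P)\le(e^\lambda-1+\ln n)H_r\,\mathrm{NA}+\mathrm{NA}\le(e^\lambda+\ln n)H_r\,\mathrm{NA}.$$

The strategy was arbitrary, so the theorem follows. $\square$

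## 4. A by-product: the sharp constant for binary XOS

For Bernoulli values, a *binary-XOS* objective is specified by a collection of sets of elements. The reward is the largest number of probed active elements lying in one of these sets.

**Corollary.** *The worst-case adaptivity gap for binary-XOS objectives on $n$ elements is $(1+o(1))\ln n/\ln\ln n$.*

**Proof.** Such an objective is itself a rank function. Lemma 1 and (1) therefore bound the gap by $(e^\lambda+\ln n)/\lambda$. Taking $\lambda=\ln\ln n-\ln\ln\ln n$ gives the upper bound.

For the lower bound, we adjust the parameters in the tree example of [GNS17]. The elements are the edges of a complete $d$-ary tree of depth $k$, where $d=\lceil k\ln^2k\rceil$. Each edge is active with probability $p=1/(k\ln k)$. A feasible sequence walks down from the root and probes all child edges of each visited node. The reward is the largest number of probed active edges on a root-to-leaf path.

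The adaptive strategy that follows an active edge whenever possible earns at least $k(1-e^{-pd})\ge k-1$ in expectation. For a fixed walk, every root-to-leaf path contains at most one probed edge off the walk. Hence $\mathrm{NA}\le 1+pk=1+o(1)$.

Finally, $n=\Theta(d^k)$ gives $k=(1+o(1))\ln n/\ln\ln n$. For other values of $n$, take the largest $k$ that fits and add dummy elements. $\square$

## 5. Sources of the ideas, and what is simpler

Several ingredients come from earlier work.

- Comparing a strategy with a random path of its own decision tree is standard; see [GNS17].
- A leaf-to-root greedy selection, followed by a union bound over its outputs, is the plan of [LLZ25]. Greedy selection against a sample, with a union bound over small sets, goes back to Rubinstein [Rub16].
- Step 2 is the usual exponential supermartingale. Zhang [Zha26] obtains a trade-off of the same form, $O(e^\lambda+\log n)/\lambda$, for the binary prophet problem by an induction on moment generating functions.
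- Lemma 2 is a variant of the logarithmic approximation of subadditive functions by XOS functions [Dob07, BR11]. Rubinstein and Singla [RS17] used that approximation to pass from subadditive objectives to downward-closed families.

The simplification of [LLZ25] comes from three changes.

1. **The greedy rule preserves a conditional rank.** This gives the exact identity $N(G)=\rho(X_P)$. It replaces the depth-annotated labels, level sets, special-ancestor sets and counting of impossible nodes in their Section 3.

2. **The quantity $M$ is read in both directions of time.** Backwards, $M(G)$ has the same mean as $|G|$. Forwards, $M(B)$ controls the exponential moment of $N(B)$. The $\log\log n$ saving is then just the choice of $\lambda$. This replaces their Section 4 and Appendix B.

3. **Values are never discretized.** We condition on $Y$ before the union bound, so the sum runs over sets of elements only. The resulting inequality is linear in $\rho$ and can be integrated over all thresholds. This replaces the separate treatment of large values, the bucketing of weights and the reduction to Bernoulli variables in their Section 3.1 and Appendices A and C.
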